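\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\us}{\mathbf u^*}
\newcommand{\uh}{\hat{\mathbf u}}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title[Semi-wave, traveling wave and spreading speed: a short proof]{Semi-wave, traveling wave and spreading speed for nonlocal cooperative systems with free boundaries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Ni proved that a monostable cooperative system with nonlocal diffusion and free boundaries spreads at a finite speed exactly when the kernels driving the boundaries have finite first moments, and that a semi-wave then selects the speed. We give a short self-contained proof of this theorem and of the dichotomy between semi-waves and traveling waves behind it. The speed is read off from the free boundary condition, by Fatou's lemma, at times when $h(t)-ct$ reaches a record value, $h$ being the position of the boundary. No upper or lower solutions of the free boundary problem are constructed, and one lemma gives both the sharp lower bound for the speed and accelerated spreading. Two of the original hypotheses turn out to be unnecessary.

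\bigskip
\noindent{\bf MSC2020 subject classifications:} 35K57, 35R35, 35R09.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equations and assumptions}
This paper is about the speed of the free boundaries in the system
\begin{equation}\label{FB}
\begin{cases}
U_t=D\circ(\mathbf J*U-U)+F(U), & t>0,\ g(t)<x<h(t),\\
U(t,x)=\zero, & t\ge0,\ x\notin(g(t),h(t)),\\
\displaystyle h'(t)=\sum_{i=1}^{m_0}\mu_i\int_{g(t)}^{h(t)}\!\!\int_{h(t)}^{\infty}J_i(x-y)u_i(t,x)\rd y\rd x, & t>0,\\
\displaystyle g'(t)=-\sum_{i=1}^{m_0}\mu_i\int_{g(t)}^{h(t)}\!\!\int_{-\infty}^{g(t)}J_i(x-y)u_i(t,x)\rd y\rd x, & t>0,\\
h(0)=-g(0)=h_0>0,\quad U(0,\cdot)=(u_{i0}),
\end{cases}
\end{equation}
studied by Du and Ni \cite{DN}. Here $U=(u_1,\dots,u_m)$, $D=(d_i)$, $\mathbf J*U=(J_i*u_i)$, and $\circ$ is the componentwise product. Only the first $m_0\ge1$ components diffuse: $d_i>0$ and $\mu_i\ge0$ for $i\le m_0$, with $\sum\mu_i>0$, while $d_i=0$ and $J_i\equiv0$ for $i>m_0$. Each $u_{i0}$ is continuous on $\R$, positive in $(-h_0,h_0)$ and zero elsewhere. Solutions are classical and global. In particular $U$ is nonnegative and continuous on $[0,\infty)\times\R$, and $h$ and $-g$ are $C^1$ and nondecreasing.

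\medskip\noindent{\bf Notations about vectors:}
We write $u\preceq v$ if $u_i\le v_i$ for all $i$, and $u\ll v$ if $u_i<v_i$ for all $i$. The order interval between $u$ and $v$ is $[u,v]$. Maxima, suprema, upper limits and their lower counterparts are taken componentwise.

\medskip\noindent{\bf Assumptions on $\mathbf J$ and $F=(f_i)\in C^1(\R^m_+,\R^m)$:}
\begin{itemize}
\item[$\mathbf{(J)}$] For $i\le m_0$, $J_i$ is an even, bounded, continuous probability density with $J_i(0)>0$.
\item[$\mathbf{(f_1)}$] The zeros of $F$ are $\zero$ and one vector $\us\gg\zero$. For $i\ne j$ we have $\partial_jf_i\ge0$ on $[\zero,\uh]$, where $\uh\gg\us$ or $\uh=\infty$. The matrix $\nabla F(\zero)$ is irreducible and its principal (Perron--Frobenius) eigenvalue $\lambda_1$ is positive.
\item[$\mathbf{(f_2)}$] $F(ku)\succeq kF(u)$ whenever $k\in[0,1]$ and $u\in[\zero,\us]$.
\item[$\mathbf{(f_4')}$] Every solution of $v'=F(v)$ with $\zero\ll v(0)\preceq\uh$ stays in $[\zero,\uh]$ and tends to $\us$.
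\end{itemize}
All of these are contained in the hypotheses $\mathbf{(J)}$, $\mathbf{(f_1)}$--$\mathbf{(f_4)}$ of \cite{DN}; our $\mathbf{(f_4')}$ is $\mathbf{(f_4)}$ for spatially constant data. We do not need condition $\mathbf{(f_3)}$ of \cite{DN}, which concerns $\nabla F(\us)$, nor condition $\mathbf{(f_1)}$(iv), which requires $\partial_jf_i>0$ for $j\le m_0<i$.

As usual, \underline{spreading} means that $h(t)\to\infty$, $g(t)\to-\infty$ and $U(t,\cdot)\to\us$ locally uniformly as $t\to\infty$.

\subsection{Main results}
Throughout, wave speeds $c$ are positive. Consider the profile equation
\begin{equation}\label{wave}
D\circ(\mathbf J*\Phi-\Phi)+c\Phi'+F(\Phi)=\zero .
\end{equation}
A \underline{semi-wave} with speed $c$ is a continuous nonincreasing $\Phi=(\phi_i)$ that solves \eqref{wave} on $(-\infty,0)$, vanishes on $[0,\infty)$ and has $\Phi(-\infty)=\us$. A \underline{traveling wave} with speed $c$ is a nonincreasing solution on $\R$ with $\Phi(-\infty)=\us$ and $\Phi(\infty)=\zero$. For a semi-wave, the free boundary condition becomes
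\begin{equation}\label{speed}
c=M[\Phi]:=\int_{-\infty}^0\sum_{i=1}^{m_0}\mu_iT_i(-x)\phi_i(x)\rd x,
\qquad T_i(r):=\int_r^\infty J_i(y)\rd y .
\end{equation}
Two conditions on the tails of the kernels will appear:
\begin{itemize}
\item[$\mathbf{(J_1)}$] $\int_0^\infty xJ_i(x)\rd x<\infty$ for each $i\le m_0$ with $\mu_i>0$.
\item[$\mathbf{(J_2)}$] There is $\lambda>0$ with $\int_0^\infty e^{\lambda x}J_i(x)\rd x<\infty$ for all $i\le m_0$.
\end{itemize}
The second implies the first. By Fubini's theorem, the first says that $\sum\mu_iT_i$ is integrable on $(0,\infty)$.

The next three statements are Theorems 1.1--1.3 of \cite{DN}, under the weaker hypotheses above. The third is the main theorem.

\begin{theorem}\label{thm1}
Assume $\mathbf{(J)}$, $\mathbf{(f_1)}$ and $\mathbf{(f_2)}$. There is $C_*\in(0,\infty]$ such that a semi-wave with speed $c$ exists exactly when $c<C_*$, and a traveling wave with speed $c$ exists exactly when $c\ge C_*$.
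\end{theorem}

\begin{theorem}\label{thm2}
Under the same assumptions:
\begin{itemize}
\item[\rm(i)] For $c<C_*$ the semi-wave $\Phi^c$ is unique, and $\Phi^c\to\zero$ locally uniformly as $c\nearrow C_*$.
\item[\rm(ii)] $C_*$ is finite if and only if $\mathbf{(J_2)}$ holds.
\item[\rm(iii)] A semi-wave satisfying \eqref{speed} exists if and only if $\mathbf{(J_1)}$ holds. Its speed $c_0\in(0,C_*)$ is then unique.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
Assume $\mathbf{(J)}$, $\mathbf{(f_1)}$, $\mathbf{(f_2)}$ and $\mathbf{(f_4')}$. Let $(U,g,h)$ be a spreading solution of \eqref{FB} with initial values in $[\zero,\uh]$. Then
\[
\lim_{t\to\infty}\frac{h(t)}t=\lim_{t\to\infty}\frac{-g(t)}t=
\begin{cases}c_0&\text{if $\mathbf{(J_1)}$ holds},\\ \infty&\text{if $\mathbf{(J_1)}$ fails}.\end{cases}
\]
\end{theorem}

The finer estimates in \cite[Theorems 1.4--1.7]{DN}, which involve further conditions on the kernels, are not treated here.

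\subsection{Examples}
The theorems cover the examples checked in \cite{DN}: the Fisher-KPP model of \cite{CDLL}, the West Nile virus model of \cite{DN0} and the epidemic model of \cite{ZZLD}. They also cover chains of immobile stages, such as
\[
m_0=1,\qquad F(u)=\Big(\frac{2u_3}{1+u_3}-u_1,\ u_1-u_2,\ u_2-u_3\Big),\qquad \us=(1,1,1),\quad\uh=\infty,
\]
which \cite{DN} excludes because $\partial_1f_3=0$. Here $\mathbf{(f_4')}$ follows by comparison with the monotone orbits starting at $\epsilon\us$ and $\epsilon^{-1}\us$.

\subsection{Related problems and comments}
Free boundary conditions of the form in \eqref{FB} were introduced in \cite{CDLL,CQW}. The scalar case of Theorem \ref{thm3} is due to Du, Li and Zhou \cite{DLZ}; see \cite{Du} for a recent exposition. In \cite{DLZ,DN} the finite speed is obtained by building upper and lower solutions from the semi-wave and applying a comparison principle for the free boundary problem. The lower solution glues two semi-waves together and is verified region by region. Acceleration takes a separate argument, in which the kernels are approximated and the wave theory is applied to each approximation. Related constructions are used in \cite{LW} for a model with one free boundary and in \cite{CDN} for fractional diffusion. For a scalar logistic equation in a periodic medium, Ni \cite{Ni} has recently shown that the speeds exist and are finite exactly under the first moment condition.

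Our proof of Theorem \ref{thm3} rests on the following observation. If $h(t)-ct$ is at a record low, then, looking backward in time, the boundary recedes no faster than a boundary of constant speed $c$. So the solution behind it should be asymptotically at least $\Phi^c$, which gives $c\ge h'(t)\gtrsim M[\Phi^c]$. Record highs give the reverse inequality. The difficulty is that the bulk of the solution might lag far behind the boundary. We remove it by taking records of $\min\{h,\ell+L\}-ct$, where $\ell$ is the position of a level set and $L$ is a constant. The argument works equally when $M[\Phi^c]=\infty$, so acceleration needs no separate proof.

The wave theory is shortened by working with the maximal fixed point of one integral operator and with one comparison lemma. That lemma gets its strict inequality directly from the integral, so the analysis of first and second derivatives at the boundary in \cite{DN} is avoided. We also avoid auxiliary problems with modified kernels, and the existence theorem for traveling waves that \cite{DN} quotes from \cite{HKLL}. Beyond basic integration theory, we use only the Perron--Frobenius theorem, Helly's selection theorem and Gronwall's inequality.

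Several ingredients are borrowed. The integral form of \eqref{wave}, its monotone iteration, and the passage from perturbed semi-waves to traveling waves come from \cite{DLZ,DN}. We perturb by taking a maximum, in the manner of Weinberger's recursion \cite{W}. Comparison with $k\Phi(\cdot+a)$ combines sliding \cite{BN} with Krasnosel'skii's argument for sublinear operators \cite{K}. It is used for semi-waves in \cite{DN,CDN}, and \cite{CDN} also works with maximal solutions. Step 1 of Lemma \ref{lem:tail} is the decay argument of Carr and Chmaj \cite{CC}, as adapted to systems in \cite{DN}. Taking upper and lower limits in a monotone equation is the idea of the fluctuation method \cite{TZ} and of half-relaxed limits \cite{BP}. Evaluating $h'$ at a touching time is familiar from the proof of the comparison principle in \cite{CDLL}. I have not found the argument of Section 3, which combines record times with a level set, in earlier work.

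\subsection{Organisation of the paper}
Section 2 treats the waves and proves Theorems \ref{thm1} and \ref{thm2}. Section 3 proves Theorem \ref{thm3}.

\section{Semi-waves and traveling waves}

In this section $\mathbf{(J)}$, $\mathbf{(f_1)}$ and $\mathbf{(f_2)}$ are in force.

\subsection{Some preparatory results}\label{prep}
Fix a finite vector $B\in[\us,\uh]$; the choice matters only in Section 3. Take $\kappa>0$ so large that $G(u):=F(u)+\kappa u-D\circ u$ is order preserving on $[\zero,B]$, and put
\[
Q[V]:=D\circ(\mathbf J*V)+G(V).
\]
The operator $Q$ commutes with translations, and $Q[v]=\kappa v+F(v)$ for constant $v$. On measurable functions with values in $[\zero,B]$, both of its terms are nonnegative and order preserving. For such functions, Fatou's lemma and the continuity and monotonicity of $G$ give
\begin{equation}\label{fatou}
\begin{aligned}
\liminf V_n\succeq V\ &\Longrightarrow\ \liminf Q[V_n]\succeq Q[V],\\
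\limsup V_n\preceq V\ &\Longrightarrow\ \limsup Q[V_n]\preceq Q[V],
\end{aligned}
\end{equation}
where all limits are pointwise on $\R$.

Let $\Omega$ be the set of nonincreasing functions $V:\R\to[\zero,\us]$, continuous or not. For $V\in\Omega$, the function $Q[V]$ is nonincreasing with values in $[\zero,\kappa\us]$. Given $c>0$ and $b\in(-\infty,\infty]$, define
\begin{equation}\label{P}
P_c^bV(x):=\int_0^{(b-x)/c}e^{-\kappa\tau}Q[V](x+c\tau)\rd\tau
=\frac1c\int_x^be^{\kappa(x-y)/c}Q[V](y)\rd y
\end{equation}
for $x<b$, and $P_c^bV(x):=\zero$ for $x\ge b$. We abbreviate $P_c:=P_c^0$. These operators have the following properties.
\begin{itemize}
\item[(P1)] $P_c^bV$ is continuous and belongs to $\Omega$. It is nondecreasing in $V$ and $b$, and nonincreasing in $c$.
\item[(P2)] If $V_n\to V$ pointwise, $c_n\to c>0$ and $b_n\to b$, then $P_{c_n}^{b_n}V_n\to P_c^bV$ pointwise.
\item[(P3)] $P_c^bV(-\infty)=v+F(v)/\kappa$, where $v=V(-\infty)$. If $b=\infty$, the same holds at $+\infty$.
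\item[(P4)] The semi-waves with speed $c$ are the nonzero fixed points of $P_c$ in $\Omega$. The traveling waves with speed $c$ are the nonconstant fixed points of $P_c^\infty$ in $\Omega$.
\end{itemize}
The monotonicity statements and (P3) follow from the first integral in \eqref{P}, and continuity and (P2) from the second, using dominated convergence. For (P4), write \eqref{wave} as $-c(e^{-\kappa x/c}\Phi)'=e^{-\kappa x/c}Q[\Phi]$ and integrate. Conversely, a fixed point is continuous, so \eqref{P} may be differentiated. Its limits at infinity are zeros of $F$ by (P3), and hence equal $\zero$ or $\us$.

\subsection{The maximal solution and its perturbation}
For $\epsilon\in[0,1]$, iterate the order preserving map $V\mapsto\max\{P_cV,\epsilon\us\}$ starting from $V\equiv\us$. By (P1) and (P2), the iterates decrease to a continuous function $\Phi^c_\epsilon\in\Omega$ with
\begin{equation}\label{pert}
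\Phi_\epsilon^c=\max\{P_c\Phi_\epsilon^c,\ \epsilon\us\}.
\end{equation}
It is nonincreasing in $c$ and nondecreasing in $\epsilon$, because each iterate is. Put $\Phi^c:=\Phi^c_0$. Induction along the iteration shows that
\begin{equation}\label{max}
V\in\Omega,\quad V\preceq P_cV\quad\Longrightarrow\quad V\preceq\Phi^c .
\end{equation}
Thus $\Phi^c$ is the largest fixed point of $P_c$, and a semi-wave with speed $c$ exists if and only if $\Phi^c\not\equiv\zero$. Moreover $\Phi^c_\epsilon\searrow\Phi^c$ as $\epsilon\searrow0$, since the limit is a fixed point of $P_c$ lying above $\Phi^c$.

The following lemma is the counterpart of \eqref{max}.

\begin{lemma}\label{lem:comp}
Let $W=(w_i)\in\Omega$ satisfy $W\succeq P_cW$ and $W(-\infty)\gg\zero$. Then $W(-\infty)=\us$, $W\gg\zero$ on $(-\infty,0)$, and $W\succeq\Phi^c$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $v:=W(-\infty)$ equals $\us$.

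By (P3), $F(v)\preceq\zero$. Choose $\epsilon\in(0,1)$ with $\epsilon\us\preceq v$; then $F(\epsilon\us)\succeq\zero$ by $\mathbf{(f_2)}$. So the iterates of the order preserving map $u\mapsto u+F(u)/\kappa$, starting from $\epsilon\us$, increase to a zero of $F$ in $[\epsilon\us,v]$. This zero is $\us$, whence $v=\us$.

{\bf Step 2.} We show that $Q[W]\gg\zero$, and therefore $W\succeq P_cW\gg\zero$, on $(-\infty,0)$.

Let $S$ be the set of indices $i$ with $Q_i[W]>0$ on $(-\infty,0)$. Choose $r>0$ with $J_1>0$ on $[-r,r]$. If $w_1>0$ on $(-\infty,\xi)$, then $Q_1[W]\ge d_1J_1*w_1>0$ on $(-\infty,\xi+r)$, and so $w_1>0$ on $(-\infty,\min\{\xi+r,0\})$. Finitely many repetitions give $1\in S$.

Now let $j\in S$, so that $w_j>0$ on $(-\infty,0)$, and let $i\ne j$ satisfy $\partial_jf_i(\zero)>0$. With $\mathbf e_j$ the $j$-th unit vector, for each $x<0$ and small $s>0$ we have
\[
Q_i[W](x)\ge G_i(s\mathbf e_j)=f_i(s\mathbf e_j)>0 .
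\]
Hence $i\in S$. By irreducibility, $S=\{1,\dots,m\}$.

{\bf Step 3.} We show that $W\succeq\Phi^c$.

Fix $a>0$ and put $V:=\Phi^c(\cdot+a)$, so that $V=P_c^{-a}V$. Let $k$ be the largest number in $[0,1]$ with $kV\preceq W$. By $\mathbf{(f_2)}$, $Q[W]\succeq Q[kV]\succeq kQ[V]$. Splitting the second integral in \eqref{P} at $y=-a$, we obtain for $x\le-a$
\[
W(x)\succeq P_cW(x)\succeq kV(x)+e^{\kappa x/c}\mathbf q,
\qquad \mathbf q:=\frac1c\int_{-a}^0e^{-\kappa y/c}Q[W](y)\rd y\gg\zero .
\]
Suppose $k<1$. By Step 1 we also have $W-kV\succeq W-k\us\to(1-k)\us$ as $x\to-\infty$. The two bounds yield $\delta>0$ with $W-kV\succeq\delta\us\succeq\delta V$ on $(-\infty,-a]$. Since $V$ vanishes elsewhere, this contradicts the choice of $k$. Thus $W\succeq\Phi^c(\cdot+a)$, and we let $a\to0$.
\end{proof}

\subsection{A dichotomy between semi-waves and traveling waves}

\begin{lemma}\label{lem:dich}
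Let $c>0$.
\begin{itemize}
\item[\rm(a)] If some $E\in\Omega$ satisfies $E\succeq P_c^\infty E$, $E(-\infty)=\us$ and $E(\infty)=\zero$, then $\Phi^c\equiv\zero$. This applies in particular when $E$ is a traveling wave with speed $c$.
\item[\rm(b)] If $\Phi^{c'}\equiv\zero$ for all $c'>c$, then there is a traveling wave with speed $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every translate $W=E(\cdot+a)$ satisfies $W\succeq P_c^\infty W\succeq P_cW$. Lemma \ref{lem:comp} gives $\Phi^c\preceq E(\cdot+a)$, and we let $a\to\infty$.

(b) Let $c_n:=c+1/n$. Since $\Phi^{c_n}_\epsilon\searrow\zero$ as $\epsilon\searrow0$, we can choose $\epsilon_n\in(0,1/n)$ so that the first component of $V_n:=\Phi^{c_n}_{\epsilon_n}$ is less than $u_1^*/2$ at $-n$. By Lemma \ref{lem:comp}, $V_n(-\infty)=\us$, so this component equals $u_1^*/2$ at some point $-b_n<-n$. By \eqref{pert}, the translates $\Psi_n:=V_n(\cdot-b_n)$ satisfy
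\[
\Psi_n=\max\{P_{c_n}^{b_n}\Psi_n,\ \epsilon_n\us\}.
\]
They are monotone and uniformly bounded, so by Helly's theorem a subsequence converges at every point to some $\Psi=(\psi_i)\in\Omega$. Then $\psi_1(0)=u_1^*/2$, and $\Psi=P_c^\infty\Psi$ by (P2). The only constant fixed points are $\zero$ and $\us$, so $\Psi$ is a traveling wave.
\end{proof}

\subsection{Sharp criteria for the dichotomy}

\begin{lemma}\label{lem:tail}
If a traveling wave exists, then $\mathbf{(J_2)}$ holds. For all sufficiently small $c>0$ there is no traveling wave with speed $c$.
\end{lemma}

\begin{proof}
Let $\Psi=(\psi_i)$ be a traveling wave with speed $c$, and put $\beta:=\lambda_1/3$.

{\bf Step 1.} We show that
\begin{equation}\label{decay}
\Psi(x)=O(e^{-\beta x/c})\quad\text{as }x\to\infty .
\end{equation}

Let $\theta\gg\zero$ be a left eigenvector of $\nabla F(\zero)=(\partial_jf_i(\zero))$ for $\lambda_1$, and put $\tilde\psi:=\theta\cdot\Psi$. Since $\Psi(\infty)=\zero$, we have $\theta\cdot F(\Psi)\ge2\beta\tilde\psi$ for large $x$. Choose $R>0$ with $2d_iT_i(R)\le\beta$ for all $i\le m_0$, and define
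\[
H(x):=\sum_{i=1}^{m_0}\theta_id_i\int_0^RJ_i(z)\int_0^z[\psi_i(x-s)-\psi_i(x+s)]\rd s\rd z .
\]
Then $H\ge0$ and $H(\infty)=0$. Because the kernels are even,
\begin{align*}
-H'(x)&=\sum_{i=1}^{m_0}\theta_id_i\int_{-R}^RJ_i(z)[\psi_i(x-z)-\psi_i(x)]\rd z\\
&\le\sum_{i=1}^{m_0}\theta_id_i(J_i*\psi_i-\psi_i)(x)+\beta\tilde\psi(x).
\end{align*}
So \eqref{wave} gives $(H-c\tilde\psi)'\ge\beta\tilde\psi$ for large $x$. Integrating over $(x,\infty)$, we find
\[
c\tilde\psi(x)\ge c\tilde\psi(x)-H(x)\ge\beta I(x),\qquad I(x):=\int_x^\infty\tilde\psi(y)\rd y .
\]
Thus $I$ is finite and $cI'+\beta I\le0$ for large $x$. As $\tilde\psi(x+1)\le I(x)$, \eqref{decay} follows.

{\bf Step 2.} We compare \eqref{decay} with a lower bound.

In the identity $\Psi=P_c^\infty\Psi$, keep only $\tau\in[0,1]$ and the convolution term of $Q$. By monotonicity, for $i\le m_0$, $x\in\R$ and $r>0$,
\begin{equation}\label{harnack}
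\psi_i(x+r)\ge d_ie^{-\kappa}(J_i*\psi_i)(x+r+c)\ge d_ie^{-\kappa}T_i(r+c)\psi_i(x).
\end{equation}
Fix $x_0$ with $\Psi(x_0)\gg\zero$. Taking $x=x_0$ and using \eqref{decay}, we get $T_i(r)=O(e^{-\beta r/c})$ as $r\to\infty$. Hence $\mathbf{(J_2)}$ holds with any $\lambda\in(0,\beta/c)$.

Next fix $r>0$ with $\sigma:=d_1e^{-\kappa}T_1(2r)>0$. If $c\le r$, then \eqref{harnack} gives $\psi_1(x_0+nr)\ge\sigma^n\psi_1(x_0)$ for all $n\ge1$, and \eqref{decay} forces $\sigma\le e^{-\beta r/c}$. Since $\sigma$, $\beta$ and $r$ do not depend on $c$, this fails for small $c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}(ii)]
Put $C_*:=\inf\{c>0:\Phi^c\equiv\zero\}$, with $\inf\emptyset=\infty$. If $c<C_*$, then $\Phi^c$ is a semi-wave, and Lemma \ref{lem:dich}(a) excludes a traveling wave. If $c\ge C_*$, then $\Phi^{c'}\equiv\zero$ for all $c'>c$ by monotonicity in the speed. Lemma \ref{lem:dich}(b) then gives a traveling wave, and part (a) excludes a semi-wave. By Lemma \ref{lem:tail}, $C_*>0$, and $C_*<\infty$ implies $\mathbf{(J_2)}$.

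Conversely, assume $\mathbf{(J_2)}$ and let $E(x):=\min\{1,e^{-\lambda x}\}\us$. Since $\int_\R e^{\lambda z}J_i(z)\rd z<\infty$, and $G$ is Lipschitz on $[\zero,\us]$ with $G(\zero)=\zero$, there is $K$ such that $Q[E](x)\preceq Ke^{-\lambda x}\us$ on $\R$. Hence, for large $c$,
\[
P_c^\infty E(x)\preceq\min\Big\{1,\frac{Ke^{-\lambda x}}{\kappa+c\lambda}\Big\}\us\preceq E(x).
\]
Lemma \ref{lem:dich}(a) now gives $C_*<\infty$.
\end{proof}

\subsection{Uniqueness and the semi-wave with the desired speed}

\begin{proof}[Proof of Theorem \ref{thm2}(i) and (iii)]
Any semi-wave with speed $c$ lies below $\Phi^c$ by \eqref{max}, and above it by Lemma \ref{lem:comp}. This proves uniqueness.

Next, $c\mapsto\Phi^c(x)$ is continuous on $(0,\infty)$ for each $x$. Indeed, the one-sided limits $\Phi^{c-}\succeq\Phi^c\succeq\Phi^{c+}$ exist by monotonicity, and they are fixed points of $P_c$ by (P2). If $c<C_*$, all three are nonzero, so they coincide by uniqueness. If $c\ge C_*$, all three vanish.

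When $C_*<\infty$, this shows that $\Phi^c\to\zero$ pointwise as $c\nearrow C_*$. When $C_*=\infty$, the same follows from $\Phi^c(x)=P_c\Phi^c(x)\preceq(\kappa|x|/c)\us$. The convergence is locally uniform because $\Phi^c$ is monotone in $x$. This proves (i).

Suppose $\mathbf{(J_1)}$ holds. Then $c\mapsto M[\Phi^c]$ is finite, nonincreasing and, by dominated convergence, continuous on $(0,\infty)$. It is positive for $c<C_*$ by Lemma \ref{lem:comp}, and zero for $c\ge C_*$. So $M[\Phi^c]=c$ has exactly one root $c_0$, this root lies in $(0,C_*)$, and
\begin{equation}\label{sign}
M[\Phi^c]>c\ \text{ for }0<c<c_0,\qquad M[\Phi^c]<c\ \text{ for }c>c_0 .
\end{equation}
Suppose $\mathbf{(J_1)}$ fails. Then so does $\mathbf{(J_2)}$, so $C_*=\infty$ and $\Phi^c(-\infty)=\us$ for every $c$. As $\sum\mu_iT_i$ is not integrable at infinity,
\begin{equation}\label{infinite}
M[\Phi^c]=\infty\quad\text{for all }c>0 .
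\end{equation}
In particular no semi-wave satisfies \eqref{speed}.
\end{proof}

\section{Spreading speed}

Throughout this section the assumptions of Theorem \ref{thm3} hold.

\subsection{The integral form of the problem}
Let $v=(v_i)$ solve $v'=F(v)$ with $v_i(0)=\max u_{i0}$. By $\mathbf{(f_4')}$ we may take $B:=\sup_{t\ge0}v(t)$ in Subsection \ref{prep}. Let $\chi(t,z)$ be the indicator function of $\{g(t)<z<h(t)\}$. A point $z$ that has entered the interval $(g(t),h(t))$ stays in it, and there $U_t+\kappa U=Q[U]$. Hence, for all $t\ge0$ and $z\in\R$,
\begin{equation}\label{duhamel}
U(t,z)=e^{-\kappa t}U(0,z)+\int_0^te^{-\kappa\tau}\chi(t-\tau,z)\,Q[U(t-\tau,\cdot)](z)\rd\tau .
\end{equation}
With $M$ as in \eqref{speed}, the free boundary condition reads
\begin{equation}\label{flux}
h'(t)=M[U(t,h(t)+\cdot)].
\end{equation}

We claim that
\begin{equation}\label{bound}
\zero\preceq U(t,z)\preceq v(t)\preceq B .
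\end{equation}
Let $\eta(t):=\max_i\sup_z(u_i(t,z)-v_i(t))_+$. On a bounded time interval, the local Lipschitz continuity of $F$ gives a constant $C$ with
\[
Q_i[U]\le Q_i[\min\{U,v\}]+C\eta\le Q_i[v]+C\eta .
\]
The right side is nonnegative, so it also bounds $\chi Q_i[U]$. Since $v$ satisfies \eqref{duhamel} with $\chi\equiv1$, subtraction gives $\eta(t)\le C\int_0^t\eta(s)\rd s$. By Gronwall's inequality $\eta\equiv0$, which proves \eqref{bound}.

\subsection{Upper bound}

\begin{lemma}\label{lem:up}
If $\mathbf{(J_1)}$ holds and $M[\Phi^c]<c$, then $h(t)-ct$ is bounded above.
\end{lemma}

\begin{proof}
Define
\[
p(t):=ct+\max_{0\le s\le t}[h(s)-cs],\qquad
V(x):=\limsup_{t\to\infty}\ \sup_{z\ge p(t)+x}U(t,z).
\]
Then $p\ge h$, and $p(t)\ge p(t-\tau)+c\tau$ for $0\le\tau\le t$. By \eqref{bound} and $v(t)\to\us$, we have $V\in\Omega$. Also $V=\zero$ on $[0,\infty)$.

{\bf Step 1.} We show that $V\preceq\Phi^c$.

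Fix $x<0$ and any sequences $t_n\to\infty$ and $z_n\ge p(t_n)+x$. Then
\[
z_n\ge p(t_n-\tau)+x+c\tau\quad\text{for }0\le\tau\le t_n .
\]
Hence $\chi(t_n-\tau,z_n)=0$ when $\tau\ge|x|/c$. Moreover, for fixed $\tau\ge0$ and $y\in\R$,
\[
\limsup_{n\to\infty}U(t_n-\tau,z_n+y)\preceq V(x+c\tau+y).
\]
We apply \eqref{fatou}, and then Fatou's lemma to the bounded integrand in \eqref{duhamel}, to obtain
\[
\limsup_{n\to\infty}U(t_n,z_n)\preceq\int_0^{|x|/c}e^{-\kappa\tau}Q[V](x+c\tau)\rd\tau=P_cV(x).
\]
The sequences were arbitrary, so $V\preceq P_cV$. By \eqref{max}, $V\preceq\Phi^c$.

{\bf Step 2.} We evaluate \eqref{flux} at record times.

If $h(t)-ct$ is unbounded above, there are $t_n\to\infty$ at which it attains its maximum over $[0,t_n]$. At these times $p(t_n)=h(t_n)$ and $h'(t_n)\ge c$. By $\mathbf{(J_1)}$ and \eqref{bound}, the integrand in \eqref{flux} has the integrable majorant $\sum\mu_iB_iT_i(-x)$. Fatou's lemma therefore gives
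\[
c\le\limsup_{n\to\infty}M[U(t_n,p(t_n)+\cdot)]\le M[V]\le M[\Phi^c],
\]
contrary to the hypothesis.
\end{proof}

\subsection{Lower bound}
The next lemma assumes no moment condition on the kernels.

\begin{lemma}\label{lem:low}
If $0<c<M[\Phi^c]\le\infty$, then $h(t)-ct$ is bounded below.
\end{lemma}

\begin{proof}
Since $\Phi^c\not\equiv\zero$, it is a semi-wave, and we can fix $L>0$ with $\Phi^c(-L)\gg\us/2$. Put
\[
\ell(t):=\min\{z\ge0:\ u_i(t,z)\le u_i^*/2\text{ for some }i\},\qquad
\rho(t):=\min\{h(t),\ \ell(t)+L\}.
\]
The set defining $\ell(t)$ is closed and contains $h(t)$. Both functions are lower semicontinuous because $U$ is continuous, and both tend to $\infty$ because spreading happens. Define
\[
p(t):=ct+\min_{0\le s\le t}[\rho(s)-cs].
\]
Then
\begin{equation}\label{p}
p\le h,\qquad p\le\ell+L,\qquad p(t)\le p(t-\tau)+c\tau\ \text{ for }0\le\tau\le t .
\end{equation}
Also $p(t)\ge\min\{ct/2,\ \inf_{s\ge t/2}\rho(s)\}\to\infty$. We may therefore define
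\[
W(x):=\liminf_{t\to\infty}\ \inf_{0\le z\le p(t)+x}U(t,z),\qquad x\in\R .
\]
Since $U(t,0)\to\us$, we have $W\in\Omega$. Since $p\le\ell+L$, we have $W(x)\succeq\us/2$ for $x<-L$.

{\bf Step 1.} We show that $W\succeq\Phi^c$.

Fix $x<0$ and any sequences $t_n\to\infty$ and $z_n\in[0,p(t_n)+x]$. For $0<\tau<|x|/c$ and large $n$, \eqref{p} gives
\[
0\le z_n\le p(t_n-\tau)+x+c\tau<h(t_n-\tau),
\]
so that $\chi(t_n-\tau,z_n)=1$. Moreover, for every $y\in\R$,
\[
\liminf_{n\to\infty}U(t_n-\tau,z_n+y)\succeq W(x+c\tau+y).
\]
Along the indices with $z_n+y\ge0$, this follows from the definition of $W$. Along the others, $z_n+y$ stays in $[-|y|,0]$, where $U$ converges uniformly to $\us\succeq W$. All terms in \eqref{duhamel} are nonnegative, so \eqref{fatou} and Fatou's lemma give
\[
\liminf_{n\to\infty}U(t_n,z_n)\succeq\int_0^{|x|/c}e^{-\kappa\tau}Q[W](x+c\tau)\rd\tau=P_cW(x).
\]
Thus $W\succeq P_cW$ on $(-\infty,0)$, and trivially on $[0,\infty)$. Lemma \ref{lem:comp} yields $W\succeq\Phi^c$.

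{\bf Step 2.} We show that the level set eventually sets no records.

By Step 1, $W(-L)\succeq\Phi^c(-L)\gg\us/2$. So for all large $t$ we have $U(t,\cdot)\gg\us/2$ on $[0,p(t)-L]$, that is,
\begin{equation}\label{strict}
p(t)<\ell(t)+L .
\end{equation}

{\bf Step 3.} We evaluate \eqref{flux} at record times.

Suppose $h(t)-ct$ is unbounded below. Then so is $\rho(t)-ct$. Let $t_n$ be a minimum point of the latter on $[0,n]$. Then $p(t_n)=\rho(t_n)$, and $t_n\to\infty$ because $\rho\ge0$. By \eqref{strict}, $p(t_n)=\rho(t_n)=h(t_n)$ for large $n$. For such $n$ and all $s\le t_n$,
\[
h(s)-cs\ge\rho(s)-cs\ge h(t_n)-ct_n ,
\]
and therefore $h'(t_n)\le c$. Fatou's lemma in \eqref{flux} now gives
\[
c\ge\liminf_{n\to\infty}M[U(t_n,p(t_n)+\cdot)]\ge M[W]\ge M[\Phi^c],
\]
contrary to the hypothesis.
\end{proof}

\subsection{Finite speed and accelerated spreading: Proof of Theorem \ref{thm3}}
If $\mathbf{(J_1)}$ holds, then by \eqref{sign} Lemma \ref{lem:up} applies to every $c>c_0$, and Lemma \ref{lem:low} to every $c\in(0,c_0)$. Hence $h(t)/t\to c_0$. If $\mathbf{(J_1)}$ fails, then by \eqref{infinite} Lemma \ref{lem:low} applies to every $c>0$, and $h(t)/t\to\infty$.

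Finally, since the kernels are even, $(U(t,-x),-h(t),-g(t))$ is a spreading solution of \eqref{FB} with the reflected initial data. So $-g(t)/t$ has the same limit. \hfill$\Box$

\end{document}
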